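\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bU}{\mathbf U}
\newcommand{\be}{\mathbf e}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\uin}{u_{\rm in}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Universality and breakdown of one Fourier mode]
{Universality and breakdown of one large Fourier mode for 3-D Navier-Stokes equations}
\author{Claude}
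\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~Liu, Y.~Liu and P.~Zhang proved that the Navier-Stokes equations in a no-slip cylinder are globally
well-posed for data consisting of one large azimuthal mode $N$ with amplitude $N^\delta$, $\delta<\frac14$.
They asked whether $\delta=1$ is admissible. We show that such data, even with zero swirl, can steer the
flow to any state with $N$-fold symmetry. Suppose that a backward discretely self-similar singularity
exists, as announced by Alp\"oge and Buckmaster. Then the answer is negative: their theorem fails for every
$\delta>\frac12$, through finite time blow-up. In the whole space one fixed smooth profile suffices.
Without this hypothesis, we obtain blow-up under an arbitrarily small smooth force. We also prove that every
smooth compactly supported datum, whatever its swirl, becomes globally regular after one swirl-free mode is added.
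\end{abstract}

\maketitle

\section{Introduction}

This paper is about the lifespan of solutions to
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\Delta u+\nabla P=0,\qquad (t,x)\in\R^+\times\Omega,\\
&\dive u=0,\qquad u|_{\p\Omega}=0,\qquad u|_{t=0}=\uin,
\end{aligned}\right.
\end{equation}
where $\Omega$ is either $\R^3$ or the cylinder $\mathcal C=\{r<1\}$, and $(r,\theta,z)$ are the cylindrical
coordinates. Each of the smooth data considered below has a unique maximal strong solution
$u\in C([0,T^*[\,;H^2)$, which depends continuously on the datum (see \cite{He}). We say that $u$
\emph{blows up} if $T^*<\infty$.

In $\R^3$, axisymmetric data without swirl never blow up, by Ladyzhenskaya \cite{La} and Ukhovskii and
Yudovich \cite{UY}. With swirl the question is open. Regularity is known if $ru^\theta$ is logarithmically
small with respect to the data; see Wei \cite{Wei} and Palasek \cite{Pa2}.

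Y.~Liu and Zhang \cite{LZ} found global solutions at the opposite end of the angular spectrum. N.~Liu,
Y.~Liu and Zhang \cite{LLZ} then considered, in $\mathcal C$, the solenoidal data
\begin{equation}\label{data}
\begin{aligned}
(\uin^r,\uin^z)&=N^\delta\bigl((a^r,a^z)\cos N\theta+(b^r,b^z)\sin N\theta\bigr),\\
\uin^\theta&=N^{\delta-1}\bigl(a^\theta\cos N\theta+b^\theta\sin N\theta\bigr),
\end{aligned}
\end{equation}
whose profile $\al=(a^r,a^\theta,a^z,b^r,b^\theta,b^z)$ depends only on $(r,z)$. For $0\le\delta<\frac14$,
Theorem 1.1 of \cite{LLZ} gives a global solution as soon as $N$ exceeds a threshold determined by
\[
[\al]:=\|\al\|_{L^2}^{1/2}\|\p_z\al\|_{L^2}^{1/2}.
\]
The authors note that their proof also applies in $\R^3$. As an open problem, they ask for the largest
possible $\delta$, and in particular whether their theorem holds with $\delta=1$.

Two developments of 2026 bear on this problem. OpenAI \cite{OA} constructed finite time blow-up with a smooth
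force, and Lei and Ren \cite{LR} gave a self-contained proof. Moreover, as reported in \cite[\S1.3]{LR},
Alp\"oge and Buckmaster have announced unforced Type I blow-up through a backward discretely self-similar
profile. We have not seen that proof, so we state the existence of such a profile as a hypothesis.

\medskip\noindent\textbf{Hypothesis (H).} \emph{There exist $\lambda>1$, $Q\in SO(3)$ and a nonzero smooth mild
solution $U$ of the Navier-Stokes equations on $]-\infty,0[\,\times\R^3$ such that}
\begin{equation}\label{H}
U(t,x)=\lambda Q^{-1}U(\lambda^2t,\lambda Qx),\qquad |U(t,x)|\le\frac{C}{|x|+\sqrt{-t}}.
\end{equation}
We assume no stability or nondegeneracy of $U$. For $Q={\rm Id}$, the pointwise bound holds automatically if
$U$ is continuous in time with values in some $L^p$, $3\le p<\infty$; see \cite{CW}.

\medskip
By a \emph{swirl-free mode of frequency $N$} we mean a field
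\begin{equation}\label{mode}
a\cos N\theta+b\sin N\theta,\qquad a=a^re_r+a^ze_z,\quad b=b^re_r+b^ze_z,
\end{equation}
where $a$ and $b$ are smooth, axisymmetric and solenoidal. Thus $a$ and $b$ are themselves data of the kind
treated in \cite{La,UY}. Our first result is the following.

\begin{thm}\label{thm1}
Assume {\rm(H)}. There is a constant $C_0$ with the following property. For every integer $N\ge1$ there is a
swirl-free mode $\uin\in C_c^\infty(\mathcal C)$ of frequency $N$ such that
\[
\|\uin\|_{L^2}\le C_0,\qquad \|\p_z\uin\|_{L^2}\le C_0N,
\]
and the solution of \eqref{NS} in $\mathcal C$ blows up at a time $T^*\le C_0N^{-2}$.
\end{thm}

\begin{rmk}
Written in the form \eqref{data}, these data satisfy
\[
[\al]\lesssim N^{\frac12-\delta},\qquad \|\al\|_{L^2}+\|\p_z\al\|_{L^2}\lesssim N^{1-\delta}.
\]
So under (H), Theorem 1.1 of \cite{LLZ} extends to no $\delta>\frac12$, however large the threshold on $N$ is
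taken in terms of a bound for $[\al]$. For $\delta=1$ it fails even if the threshold may depend on a bound for
the full norm $\|\al\|_{L^2}+\|\p_z\al\|_{L^2}$.

The solutions also leave the class used in \cite{LLZ}. That class is contained in
$L^4_t(L^\infty_z(L^4_{x_1,x_2}))$, and the inequality
$\|u\cdot\nabla u\|_{L^2}\lesssim\|u\|_{L^\infty_z(L^4_{x_1,x_2})}\|\nabla u\|_{L^2}^{1/2}\|u\|_{H^2}^{1/2}$
would then propagate the $H^1$ norm.
\end{rmk}

In the whole space, the profile can be chosen smooth and independent of $N$.

\begin{thm}\label{thm2}
Assume {\rm(H)}, and let $\delta>\frac12$. There exist axisymmetric, swirl-free, solenoidal fields
$a,b\in\bigcap_sH^s(\R^3)$ such that, for every $N\in\{2,4,8,\dots\}$, the solution of \eqref{NS} in $\R^3$
with $\uin=N^\delta(a\cos N\theta+b\sin N\theta)$ blows up at a time $T^*\le2$.
\end{thm}

The remaining two theorems are unconditional.

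\begin{thm}\label{thm3}
For every $\e>0$ there are constants $C_{\e,s}$, $s\in\mathbb N$, with the following property. For every
$N\ge1$ there are a swirl-free mode $\uin\in C_c^\infty(\R^3)$ of frequency $N$ and a force
$f\in C_c^\infty(]0,\infty[\,;\bigcap_sH^s(\R^3))$ such that
\[
\|\uin\|_{H^s}\le C_{\e,s}N^{1/2},\qquad\|f\|_{L^\infty_{t,x}}\le\e,
\]
and the solution of the Navier-Stokes equations in $\R^3$ with datum $\uin$ and force $f$ blows up at time $1$.
\end{thm}

Let $G_N$ be the group generated by the rotation of angle $2\pi/N$ about the $z$-axis.

\begin{thm}\label{thm4}
Let $N\ge1$, and let $u_0\in C_c^\infty(\R^3)$ and $u_1\in L^3(\R^3)$ be solenoidal and $G_N$-equivariant. For
every $\e>0$ there are a swirl-free mode $m\in C_c^\infty(\R^3)$ of frequency $N$ and a time $t_*\in\,]0,\e]$
such that the solution of \eqref{NS} in $\R^3$ with $\uin=u_0+m$ is smooth on $[0,t_*]$ and
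\[
\|u(t_*)-u_1\|_{L^3}\le\e .
\]
In particular, $m$ can be chosen so that this solution is global.
\end{thm}

\begin{rmk}
For $N=1$, Theorem \ref{thm4} involves no symmetry assumption. If $u_0$ is axisymmetric, every $N$ is allowed.
Since $m^\theta=0$, we obtain global solutions with the arbitrarily large initial swirl $u_0^\theta$. The mode
$m$ is large, and it acts by cancelling $u_0$ in a short time.
\end{rmk}

\begin{rmk}
Our answer to the problem of \cite{LLZ} is incomplete in three respects. Unforced blow-up is conditional on (H).
The profiles in Theorem \ref{thm1} depend on $N$, and the profile in Theorem \ref{thm2} decays slowly, so we make
no claim about a fixed smooth profile with compact support. Finally, we do not treat the range
$\frac14\le\delta\le\frac12$ or the system without vertical viscosity.
\end{rmk}

\begin{rmk}
The transfer of a rapidly dissipated wave to low frequencies is the mechanism of Bourgain and Pavlovi\'c
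\cite{BP}. It was iterated by Coiculescu and Palasek \cite{CP}, and by Palasek \cite{Pa1}, who reaches a
prescribed shear flow and expects that any global solution can be reached. Barker, Prange and Tan \cite{BPT} use
it to create a missing velocity component. The new point here is that the data are confined to one angular mode
and to two components, with bounds uniform in $N$. The other modes are generated by a saturation argument in the
spirit of Agrachev and Sarychev \cite{AS}, with the initial datum as the only control. The treatment of finitely
many unstable directions by a fixed point theorem follows the scheme of \cite{BK,MZ}.
\end{rmk}

\noindent\textbf{Notations.} Throughout, $\|\cdot\|$ is the norm of $L^\infty(\R^3)$ or the associated operator
norm, $\PP$ is the Leray projector of $\R^3$, and $(\dive S)_i=\p_jS_{ij}$. For an isometry $\gamma$ we put
$\gamma_*v=D\gamma\,(v\circ\gamma^{-1})$. A vector is \emph{meridional} if its $e_\theta$ component vanishes.
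We fix a smooth even function $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\section{Ideas of the proof}

In this section we state three propositions and deduce the theorems from them. The first produces a prescribed
flow from one mode. The second shows that the singularity in (H) cannot be avoided by a finite dimensional family
of approximate solutions. The third removes the boundary.

\subsection{Approximate solutions and the main propositions}
The operator $e^{t\Delta}\PP\dive$ is the convolution with a kernel $K_t$ satisfying
\begin{equation}\label{kernel}
|K_t(x)|\lesssim(\sqrt t+|x|)^{-4},\qquad\text{so that}\qquad\|K_t\|_{L^1}\lesssim t^{-1/2}.
\end{equation}
Set $\cB_s(u,v)(t)=\int_s^te^{(t-t')\Delta}\PP\dive(u\otimes v)\,dt'$. We call $v\in C(I;L^\infty(\R^3))$ an
\emph{$\eta$-solution} on the interval $I$ if
\[
\|v(t)-e^{(t-s)\Delta}v(s)+\cB_s(v,v)(t)\|\le\eta\qquad\text{for all }s\le t\text{ in }I.
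\]
The scaling $v\mapsto\mu v(\mu^2t,\mu x)$ turns $\eta$-solutions into $\mu\eta$-solutions. Let
\[
\|g\|_{X_N}=\|g\|+N^{-1/2}\|g\|_{L^2},\qquad\text{so that}\qquad\|gh\|_{X_N}\le\|g\|_{X_N}\|h\|_{X_N}.
\]
From \eqref{kernel} and Gronwall's lemma we get the usual stability property.

\medskip\noindent\textbf{(St)} \emph{Let $u$ be a solution on $[0,T]\times\R^3$ with $\|u(t)\|_{X_N}\le M$. There
is $C=C(M,T)$ such that the following holds for $\eta\le1/C$. Every $\eta$-solution $v$ on $[0,T]$ with
$\|v(0)-u(0)\|\le\eta$ satisfies $\|v(t)-u(t)\|\le C\eta$. Every smooth solenoidal datum within $\eta$ of $u(0)$ in
$X_N$ generates a solution on $[0,T]$ that stays within $C\eta$ of $u$ in $X_N$.}

\medskip
To keep track of uniformity, fix a set $\mathcal N$ of positive integers and a compact metric space $D$. A
\emph{family} is a collection $g=(g_{N,\xi})_{N\in\mathcal N,\,\xi\in D}$ of $G_N$-equivariant fields (scalar,
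vector or matrix valued) that depend continuously on $\xi$ in every $H^s(\R^3)$. We write
$\|g\|_X=\sup_{N,\xi}\|g_{N,\xi}\|_{X_N}$. The family is \emph{regular} if $\|\nabla^jg\|_X<\infty$ for all
$j\ge0$. It is \emph{localized} if it is regular and, for some $L\ge1$, each $g_{N,\xi}$ is supported in
\[
\Sigma_{N,L}=\{r\ge N/L,\ |r-N|\le L,\ |z|\le L\}.
\]
This set has volume $O(N)$. On it, the cylindrical frame and the functions $r/N$ and $e^{iN\theta}$ have all
their derivatives bounded uniformly in $N$.

\begin{prop}\label{propA}
Let $\bar u$ be a regular solenoidal family, let $g$ be a localized family of vector fields, and let $\e>0$. There
are a time $t_*\in\,]0,\e]$ and a localized family $m$, in which $m_{N,\xi}$ is a swirl-free mode of frequency $N$,
such that the solutions $u$ of \eqref{NS} in $\R^3$ with data $\bar u+m$ exist on $[0,t_*]$ and
\[
\sup_{t\le t_*}\|u(t)\|_X<\infty,\qquad\|u(t_*)-\bar u-\PP g\|_X\le\e .
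\]
\end{prop}

A finite group $G$ of isometries of $\R^3$ is called \emph{$R$-separated} if $|\gamma(0)|\ge R$ for all
$\gamma\in G\setminus\{{\rm id}\}$.

\begin{prop}\label{propB}
Assume {\rm(H)}. There exist a closed ball $D$ of a finite dimensional normed space, positive constants
$\eta_0,R_0,R_1$, and an affine family $(U_\xi)_{\xi\in D}$ of solenoidal fields in $C_c^\infty(B_{R_0})$, with the
following property. Let $G$ be $R_1$-separated, let $Y$ be a metric space, and let $\xi:Y\to D$ be continuous. Let
$y\mapsto v_y\in C([-1,0];L^\infty)$ be a continuous family of $G$-equivariant $\eta_0$-solutions with
\[
\Bigl\|v_y(-1)-\sum_{\gamma\in G}\gamma_*U_{\xi(y)}\Bigr\|\le\eta_0 .
\]
Then there is a continuous map $\Phi:Y\to D$ such that $\Phi(y)\ne\xi(y)$ for all $y\in Y$.
\end{prop}

By Brouwer's theorem, this conclusion is impossible when $Y=D$ and $\xi={\rm id}$.

\begin{prop}\label{propC}
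Fix a radial $\psi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. There are constants $\e_0,C_1>0$ with the
following property. Let $u$ be a strong solution on $[0,T]$, $T\le\Lambda^2$, either in $\R^3$ or in the no-slip
cylinder $\{r<\Lambda\}$. If $\|u(0)\|_{L^2}^2\le\e_0\Lambda$ and $u(0)=0$ on $B_\Lambda\setminus B_{\Lambda/4}$,
then $\psi(x/\Lambda)u$ is a $(C_1/\Lambda)$-solution on $[0,T]$.
\end{prop}

These propositions are proved in Section \ref{secA}, Section \ref{secB} and Appendix \ref{secC}, respectively.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
Let $x_N=(N,0,0)$. Distinct points of the orbit $G_Nx_N$ are at distance at least $4$ from each other.

\begin{lem}\label{lemcomb}
Assume {\rm(H)}, and let $D$ be as in Proposition \ref{propB}. There are $T\le2$, $\eta_1>0$ and a localized family
$(m_{N,\xi})_{N\ge1,\,\xi\in D}$ of swirl-free modes with the following property. Let $N\ge1$, let $\xi:Y\to D$ be
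continuous, and let $(v_y)_{y\in Y}$ be a continuous family of $G_N$-equivariant $\eta_1$-solutions on $[0,T]$ with
$v_y(0)=m_{N,\xi(y)}$. Then there is a continuous map $\Phi:Y\to D$ with $\Phi(y)\neq\xi(y)$ for all $y$.
\end{lem}

\begin{proof}
Choose $\mu\in\,]0,1]$ with $\mu R_0\le\frac14$ and $\mu R_1\le4$. Then
\[
g_{N,\xi}=\sum_{\gamma\in G_N}\gamma_*\Bigl[\mu^{-1}U_\xi\Bigl(\frac{\cdot-x_N}\mu\Bigr)\Bigr]
\]
is a localized solenoidal family. Apply Proposition \ref{propA} with $\bar u=0$ and $\e=\min\{1,\eta_0/2\}$ to get
$m$ and $t_*$, and set $T=t_*+\mu^2$. By (St), there is $\eta_1\le\eta_0$, independent of $N$, such that
$\|v_y(t_*)-g_{N,\xi(y)}\|\le\eta_0$. Proposition \ref{propB} now applies to
$\mu v_y(t_*+\mu^2(t+1),x_N+\mu x)$ and the corresponding conjugate of $G_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The fields $m_{N,\xi}$ are supported in $B_{CN}$ and satisfy $\|m_{N,\xi}\|_{H^1}^2\le CN$. Take $\Lambda=C_2N$,
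where the constant $C_2$ is so large that
\[
\Lambda\ge4CN,\qquad \e_0\Lambda\ge CN,\qquad \Lambda^2\ge T,\qquad C_1/\Lambda\le\eta_1 .
\]
Let $u_\xi$ be the solution in $\{r<\Lambda\}$ with datum $m_{N,\xi}$. It is $G_N$-equivariant by uniqueness.

Suppose that every $u_\xi$ exists on $[0,T]$. By Proposition \ref{propC}, the fields $\psi(x/\Lambda)u_\xi$ then
satisfy the assumptions of Lemma \ref{lemcomb} with $Y=D$ and $\xi={\rm id}$. This contradicts Brouwer's theorem.
Hence some $u_\xi$ blows up no later than $T$. The datum $\uin(x)=\Lambda m_{N,\xi}(\Lambda x)$ in $\mathcal C$ has
lifespan at most $2\Lambda^{-2}$, and
\[
\|\uin\|_{L^2}=\Lambda^{-1/2}\|m_{N,\xi}\|_{L^2}\lesssim1,\qquad
\|\p_z\uin\|_{L^2}=\Lambda^{1/2}\|\p_zm_{N,\xi}\|_{L^2}\lesssim N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $m_{N,\xi}=a_{N,\xi}\cos N\theta+b_{N,\xi}\sin N\theta$. The families $a_{N,\xi}$ and $b_{N,\xi}$ are
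localized, so their $H^s$ norms are $O(N^{1/2})$. Let $N_j=2^j$, $j\ge1$. For $y=(\xi_j)_{j\ge1}$ in the compact
convex metrizable set $D^\infty=\prod_{j\ge1}D$, put
\[
(a_y,b_y)=\sum_{j\ge1}N_j^{-\delta}\,(a_{N_j,\xi_j},b_{N_j,\xi_j})(r,z-z_j).
\]
Since $\delta>\frac12$, the series converges in every $H^s$, uniformly in $y$ and in the heights $z_j$. The datum
$u^j_y=N_j^\delta(a_y\cos N_j\theta+b_y\sin N_j\theta)$ therefore has energy $O(N_j^{2\delta})$. Let
$\Lambda_j=C_3N_j^{2\delta}$ with $C_3$ large, and choose the $z_j$ so that the balls $B(z_je_z,\Lambda_j)$ are
disjoint. In the $j$-th ball, $u_y^j$ is a translate of $m_{N_j,\xi_j}$, supported in the concentric ball of radius
$\Lambda_j/4$.

Let $Y_j\subset D^\infty$ be the open set of those $y$ for which the solution with datum $u^j_y$ exists on $[0,T]$.
Proposition \ref{propC} and Lemma \ref{lemcomb} give a continuous map $\Phi_j:Y_j\to D$ with $\Phi_j(y)\neq\xi_j$.
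Let $d_j(y)=\min\{1,{\rm dist}(y,D^\infty\setminus Y_j)\}$, and define
\[
\Psi_j(y)=\xi_j+d_j(y)\bigl(\Phi_j(y)-\xi_j\bigr)\ \text{ on }Y_j,\qquad\Psi_j(y)=\xi_j\ \text{ elsewhere}.
\]
Then $\Psi=(\Psi_j)_{j\geq1}$ maps $D^\infty$ continuously into itself. By the Schauder--Tychonoff theorem it has a
fixed point $y$. This point belongs to no $Y_j$, so $(a_y,b_y)$ is the required profile.
\end{proof}

\subsection{Proof of Theorems \ref{thm3} and \ref{thm4}}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use the following result of \cite{OA}, in the form stated in \cite[\S1.1]{LR}. There is a smooth solution on
$[0,T_0[\,\times\R^3$, with a force in $C_c^\infty(]0,\infty[\,\times\R^3)$, whose velocity and pressure are
supported in a fixed compact set, and whose velocity tends to infinity in $L^\infty$ as $t\to T_0$. After a
rescaling, all the supports lie in $B_{1/4}$. Translate this solution to $x_N$ and sum its images under $G_N$. The
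supports are disjoint, so we obtain a solution $V_N$ with a force $F_N$. By Lemma \ref{lemP} below, $\|F_N(t)\|$
and $\|\PP F_N(t)\|$ are bounded uniformly in $N$ and $t$.

Fix $h\in\,]0,T_0[$, and let $\tau\in\,]0,h/2[$ be small in terms of $h$. Proposition \ref{propA}, applied with
$\bar u=0$ and $g=V_N(T_0-h)$, gives modes $m_N$ and a time $t_*\le\tau$ such that
$\|u(t_*)-V_N(T_0-h)\|\le\tau$. Translate $V_N$ and $F_N$ in time so that $T_0-h$ becomes $t_*$.

If $\tau$ is small enough, the unforced solution $u$ extends to $[0,t_*+\tau]$. By \eqref{kernel}, the difference
$d=V_N-u$ satisfies $\|d\|\le C\tau$ on $[t_*,t_*+\tau]$, with $C$ independent of $h$ and $N$. On the second half of
this interval, parabolic smoothing gives $\|\nabla d\|\le C_h\tau^{-1/2}$. Let $\vartheta(t)$ increase smoothly from
$0$ to $1$ on this second half, with $|\vartheta'|\le4/\tau$. Then $(1-\vartheta)u+\vartheta V_N$, with the pressures
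interpolated in the same way, is a solution with force
\[
f=\vartheta F_N+\vartheta'd-\vartheta(1-\vartheta)\,d\cdot\nabla d .
\]
For small $\tau$ we have $\|f\|_{L^\infty_{t,x}}\le C$, with $C$ independent of $h$ and $N$. The solution blows up at
$t_*+h\le2h$. When this time is rescaled to $1$, the force becomes $O(h^{3/2})$. It remains to choose $h$ small in
terms of $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Approximate $u_1-u_0$ in $L^3$ by a $G_N$-equivariant field $g\in C_c^\infty(\{r>0\})$. Then $\PP g$ also
approximates $u_1-u_0$ in $L^3$. Apply Proposition \ref{propA} with $\mathcal N=\{N\}$, $D$ a point and
$\bar u=u_0$, and use the embedding $X_N\subset L^3$. If $u_1=0$ and $\e$ is small, the solution is global by Kato's
theorem \cite{Ka}.
\end{proof}

\section{The effect of a high frequency wave}

We first record a bound for the Leray projector.

\begin{lem}\label{lemP}
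If $g\in C_c^1(\R^3)$ is supported in $\{|r-N|\le L\}$, then $\|\PP g\|\le C_L\|g\|_{C^1}$. In particular, $\PP$
maps localized families to regular families.
\end{lem}

\begin{proof}
The operator $\PP$ is a multiple of the identity plus a Calder\'on--Zygmund convolution. The part $|x-x'|\le1$ of the
integral is controlled by $\|g\|_{C^1}$. The set $\{|r-N|\le L\}$ meets each ball of radius $\rho$ in a set of volume
$O(L\rho^2)$. Hence $|x-x'|^{-3}$ is integrable over its part in $|x-x'|\geq1$, uniformly in $x$ and $N$.
\end{proof}

Let $\be$ be a unit vector field with constant components in the cylindrical frame, such that $\be\cdot e_r\ne0$.
There is a unit field $\zeta=\zeta^re_r+\zeta^ze_z$, with constant components, such that $\zeta\cdot\be=0$ and
$\zeta^z\ne0$. Set $\varphi=\zeta^rr+\zeta^zz$, so that $\nabla\varphi=\zeta$. For a real localized scalar family $f$
and $k\ge1$, define
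\begin{equation}\label{wave}
w_k=\p_z^2V_k,\qquad V_k=-(k\zeta^z)^{-2}\curl\bigl(f\sin(k\varphi)\,\be\times\zeta\bigr).
\end{equation}
The field $V_k$ is solenoidal, and its cylindrical components have the same angular modes as $f$. If $\be$ is
meridional, then $\be\times\zeta=\pm e_\theta$, and therefore $V_k$ is meridional.

\begin{lem}\label{lemkick}
Let $\bar u$ be a regular solenoidal family, and let $Z=-\frac14\PP\dive(f^2\,\be\otimes\be)$. For large $k$, the
solutions with data $\bar u+w_k$ exist on $[0,1/k]$ and satisfy
\[
\sup_{t\le1/k}\|u(t)\|_X\lesssim k,\qquad\|u(1/k)-\bar u-Z\|_X\lesssim k^{-1/2}.
\]
\end{lem}

\begin{proof}
In this proof $O(\cdot)$ refers to the norm $\|\cdot\|_X$. Set
\[
u_{\rm app}=\bar u+e^{-k^2t}w_k+(1-e^{-2k^2t})Z .
\]
We claim that
\begin{equation}\label{resid}
\p_tu_{\rm app}-\Delta u_{\rm app}+\PP\dive(u_{\rm app}\otimes u_{\rm app})=\PP\dive\Xi,\qquad
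\Xi=O\bigl(1+ke^{-k^2t}\bigr).
\end{equation}

We have $V_k=k^{-1}{\rm Re}(h_ke^{ik\varphi})$, where the families $h_k$ are localized uniformly in $k$. Since
$|\nabla\varphi|=1$, it follows that $\p_z(\Delta+k^2)V_k=O(k)$. Thus the solenoidal field
\[
(\Delta+k^2)w_k=\dive\bigl(\p_z(\Delta+k^2)V_k\otimes e_z\bigr)
\]
contributes a term of the form required in \eqref{resid}. So do $\Delta\bar u$, $\Delta Z$ and all the quadratic
terms other than $e^{-2k^2t}w_k\otimes w_k$.

Next, $w_k=kf\cos(k\varphi)\be+O(1)$. With $S=\frac12f^2\be\otimes\be$, this gives
\[
w_k\otimes w_k=k^2S+k^2S\cos2k\varphi+O(k)=k^2S-(2\zeta^z)^{-2}\p_z^2(S\cos2k\varphi)+O(k).
\]
The contribution of $k^2S$ cancels the time derivative $2k^2e^{-2k^2t}Z$. Because $S\zeta=0$, we also have
\[
\dive\p_z^2(S\cos2k\varphi)=\dive\bigl(\p_z(\cos(2k\varphi)\dive S)\otimes e_z\bigr),
\]
and the matrix on the right is $O(k)$. This proves \eqref{resid}.

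Fix $(N,\xi)$ and let $y(t)=\|u(t)-u_{\rm app}(t)\|_{X_N}$. By \eqref{kernel} and \eqref{resid},
\begin{equation}\label{volt}
y(t)\lesssim\int_0^t(t-s)^{-1/2}\Bigl(\bigl(1+ke^{-k^2s}\bigr)\bigl(1+y(s)\bigr)+y(s)^2\Bigr)ds .
\end{equation}
As long as $t\le1/k$ and $y\le k^{1/4}$, the function $\tilde y(\tau)=y(\tau/k^2)$ therefore satisfies
\[
\tilde y(\tau)\lesssim1+\int_0^\tau(\tau-\sigma)^{-1/2}e^{-\sigma}\tilde y(\sigma)\,d\sigma
\lesssim1+\Bigl(\int_0^\tau e^{-3\sigma/2}\tilde y(\sigma)^3d\sigma\Bigr)^{1/3}.
\]
Gronwall's lemma gives $y\lesssim1$. For large $k$, a continuity argument extends the solution and this bound to
$[0,1/k]$. Finally we insert the bound in \eqref{volt} and use
$\int_0^t(t-s)^{-1/2}ke^{-k^2s}ds\lesssim(1+k^2t)^{-1/2}$. This yields $y(1/k)\lesssim k^{-1/2}$, and the lemma
follows.
\end{proof}

\section{Proof of Proposition \ref{propA}}\label{secA}

Call a regular solenoidal family $Z$ \emph{reachable} if the conclusion of Proposition \ref{propA} holds with $Z$ in
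place of $\PP g$, for every $\bar u$ and every $\e$. We must show that $\PP g$ is reachable for each localized $g$.

\begin{lem}\label{lemreach}
{\rm(i)} Localized families of swirl-free modes of frequency $N$ are reachable.

{\rm(ii)} The sum of two reachable families is reachable.

{\rm(iii)} A regular family that is a $\|\cdot\|_X$-limit of reachable families is reachable.

{\rm(iv)} If the waves \eqref{wave} are reachable for all $k$, then so is $-\frac14\PP\dive(f^2\be\otimes\be)$.
\end{lem}

\begin{proof}
For (i), take $m=Z$ and $t_*$ small. Part (iii) is immediate.

For (ii), first choose $m_2$ and $t_2$ so that the solution starting from $\bar u+Z_1+m_2$ is close to
$\bar u+Z_1+Z_2$ at time $t_2$. Then use the reachability of $Z_1$ with the background $\bar u+m_2$. It gives $m_1$
and $t_1$ such that the solution starting from $\bar u+m_2+m_1$ is as close as we wish to $\bar u+m_2+Z_1$ at time
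$t_1$. By (St), we may take $m=m_1+m_2$ and $t_*=t_1+t_2$.

For (iv), first fix a large $k$ in Lemma \ref{lemkick}. Then reach $\bar u+w_k$ with sufficient accuracy, and use
(St) on the following time interval of length $1/k$.
\end{proof}

For $n\in\mathbb Z$, we say that a family has \emph{mode $n$} if its cylindrical components have the form
${\rm Re}\bigl(h(r,z)e^{inN\theta}\bigr)$. Modes $n$ and $-n$ coincide. Let $\Pi$ denote either the meridional plane
$\Pi_2$ or the full space $\Pi_3$, and let $I_\Pi$ be the orthogonal projection on $\Pi$. Consider the two statements

\smallskip
\noindent$W(n,\Pi)$: $\p_z^2V$ is reachable for every localized solenoidal family $V$ of mode $n$ with values in $\Pi$;

\smallskip
\noindent$S(n,\Pi)$: $\PP\dive S$ is reachable for every localized family $S$ of mode $n$ with values in the symmetric
tensors on $\Pi$.

\begin{lem}\label{lemWS}
Let $n_1\ne n_2$ be nonzero integers. If $W(n_1,\Pi)$ and $W(n_2,\Pi)$ hold, then so do $S(n_1-n_2,\Pi)$ and
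$S(0,\Pi)$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the union of finitely many orthonormal bases of $\Pi$, with constant cylindrical components and in
general position. We may assume that $\be\cdot e_r\ne0$ for all $\be\in\mathcal E$, and that the tensors
$\be\otimes\be$ span the symmetric tensors on $\Pi$. Their sum is $\ell I_\Pi$, where $\ell$ is the number of bases.

Let $h=h_1e^{in_1N\theta}+h_2e^{in_2N\theta}$, where $h_1$ and $h_2$ are complex, axisymmetric, localized families.
By the assumption and Lemma \ref{lemreach}(ii), the waves \eqref{wave} with $f=2\,{\rm Re}\,h$ or $f=2\,{\rm Im}\,h$
are reachable. Lemma \ref{lemreach} then shows that
\begin{equation}\label{square}
-\PP\dive\bigl(|h|^2\,\be\otimes\be\bigr)\ \text{ is reachable for every }\be\in\mathcal E .
\end{equation}

Let $S$ have mode $n_1-n_2$ or $0$, with support in $\Sigma_{N,L}$. Write
$-S=\sum_{\be}g_\be\,\be\otimes\be$, with $g_\be$ depending linearly on $S$. For $H\ge L$, set
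\[
\phi=\phi_0(r)\chi(z/H),\qquad\phi_0(r)=\chi\bigl((r-N)/L\bigr)\bigl(1-\chi(2Lr/N)\bigr).
\]
This is a localized family, equal to $1$ on $\Sigma_{N,L}$. Let $M$ be a large constant, independent of $H$. If
$g_\be=2\,{\rm Re}\bigl(c(r,z)e^{i(n_1-n_2)N\theta}\bigr)$, then
\[
M\phi^2+g_\be=\bigl|ce^{in_1N\theta}+\phi e^{in_2N\theta}\bigr|^2+\bigl|\phi\sqrt{M-1-|c|^2}\,e^{in_1N\theta}\bigr|^2 .
\]
If $g_\be$ has mode $0$, then $M\phi^2+g_\be=|\phi\sqrt{M+g_\be}\,e^{in_1N\theta}|^2$. In both cases we sum
\eqref{square} over $\be$ and find that
\[
\PP\dive S-M\ell\,\PP\dive(\phi^2I_\Pi)\quad\text{is reachable.}
\]

For $\Pi=\Pi_3$ the second term vanishes. For $\Pi=\Pi_2$, put
$q(r)=\int_r^\infty\phi_0(r')^2\,\frac{dr'}{r'}$ and $\chi_H=\chi(z/H)$. Then
\[
\dive(\phi^2I_\Pi)=\nabla\phi^2+\frac{\phi^2}re_r=\nabla\bigl(\phi^2-q\chi_H^2\bigr)+q\,(\chi_H^2)'\,e_z .
\]
The function $q$ is constant near the axis and vanishes for $r\ge N+2L$. It is $O(1/N)$ together with its
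derivatives. So the last term is $O(H^{-1/2})$ in $H^2(\R^3)$, uniformly in $N$, and its Leray projection is
$O(H^{-1/2})$ in $\|\cdot\|_X$. We let $H\to\infty$ and apply Lemma \ref{lemreach}(iii).
\end{proof}

The next lemma creates swirl from meridional stresses, by means of the pressure.

\begin{lem}\label{lemSW}
Assume either $S(n,\Pi_3)$, or $S(n,\Pi_2)$ with $n\neq0$. Then $\PP\p_z^2g$ is reachable for every localized vector
family $g$ of mode $n$. In particular, $W(n,\Pi_3)$ and $W(n,\Pi_2)$ hold.
\end{lem}

\begin{proof}
We have $\p_z^2g=\dive S$ with
\[
S=\p_zg\otimes e_z+e_z\otimes\p_zg-(\dive g)\,e_z\otimes e_z .
\]
This settles the first case. If $n\ne0$, then $q=r\p_\theta^{-1}g^\theta$ is a localized family of mode $n$, because
$r/N$ is bounded on its support. Replacing $g$ by $g-\nabla q$ does not change $\PP\p_z^2g$. It makes $g$ meridional,
and then $S$ is a tensor on $\Pi_2$.
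\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
A meridional solenoidal family of mode $1$ consists of swirl-free modes of frequency $N$. So $W(1,\Pi_2)$ holds by
Lemma \ref{lemreach}(i). We now apply Lemmas \ref{lemWS} and \ref{lemSW} in turn.
\begin{itemize}
\item The pair $(n_1,n_2)=(1,-1)$ gives $S(2,\Pi_2)$, and hence $W(2,\Pi_3)$ and $W(2,\Pi_2)$.
\item The pair $(2,1)$ gives $S(1,\Pi_2)$, and hence $W(1,\Pi_3)$.
\item By induction on $n\ge1$, the pair $(n,-1)$ gives $S(n+1,\Pi_3)$ and $W(n+1,\Pi_3)$, as well as $S(0,\Pi_3)$.
\end{itemize}
Thus $\PP\p_z^2g$ is reachable whenever $g$ is a localized family with finitely many modes. On $\Sigma_{N,L}$ the
vector field $N^{-1}\p_\theta$ has uniformly bounded coefficients. Hence the angular Fourier series of any localized
family converges in every $C^j$, uniformly in $(N,\xi)$. By Lemmas \ref{lemP} and \ref{lemreach}(iii), $\PP\p_z^2g$ is
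reachable for every localized $g$.

Finally, given a localized $g$, let $\tilde g=\int_{-\infty}^z(z-z')g(r,\theta,z')\,dz'$. For large $H$,
\[
\p_z^2\bigl(\chi(z/H)\tilde g\bigr)=g+g_H,\qquad\|g_H\|_{C^1}\lesssim H^{-1},\qquad
N^{-1/2}\|g_H\|_{L^2}\lesssim H^{-1/2},
\]
and $g_H$ is supported in $\{|r-N|\le L\}$. Lemma \ref{lemP} gives $\|\PP g_H\|_X\to0$ as $H\to\infty$. Therefore
$\PP g$ is reachable.
\end{proof}

\section{Proof of Proposition \ref{propB}}\label{secB}

In this section $\cB$ stands for $\cB_{-1}$, and $C_{0,\sigma}$ is the space of continuous solenoidal fields that tend
to zero at infinity. Let
\[
\cT v(x)=\lambda^{-1}Q\,v(\lambda^{-1}Q^{-1}x),\qquad\text{so that}\qquad\cT\bigl[U(-\lambda^{-2})\bigr]=U(-1).
\]
We have $U(-1)\ne0$, since otherwise uniqueness and \eqref{H} would give $U\equiv0$.

\subsection{The linearized period map}
For $W\in L^\infty(\R^3;\R^3)$, let $w$ be the bounded solution of
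\begin{equation}\label{lin}
w=e^{(t+1)\Delta}W-\cB(U,w)-\cB(w,U)\qquad\text{on }[-1,-\lambda^{-2}].
\end{equation}
Set $\cM W=\cT w(-\lambda^{-2})$ and $\cM_0W=\cT e^{(1-\lambda^{-2})\Delta}W$. Then $\|\cM_0\|\le\lambda^{-1}$. The
powers $\cM^j$ and $\cM_0^j$ are the same operators for the pair $(\lambda^j,Q^j)$, which also satisfies \eqref{H}.

\begin{lem}\label{lemspec}
After replacing $(\lambda,Q)$ by a power of itself, there are $\rho\in\,]\lambda^{-1},1[$ and a projection $\cP$ that
commutes with $\cM$ and has a finite dimensional range $E\subset C_{0,\sigma}$, such that
\begin{equation}\label{gap}
\|\cM(1-\cP)\|\le\frac\rho4,\qquad\|A^{-1}\|\le\frac12\quad\text{for}\quad A=\rho^{-1}\cM|_E .
\end{equation}
Moreover, $\beta(R):=\sup\{\|\cP W\|:\ \|W\|\le1,\ W=0\text{ on }B_R\}$ tends to $0$ as $R\to\infty$.
\end{lem}

\begin{proof}
By \eqref{kernel} and the decay of $U$, the operator $\cM^j-\cM_0^j$ takes its values in $C_{0,\sigma}$. We claim that
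it sends every bounded weak-$*$ null sequence $(W_i)$ to a sequence that tends to zero in norm. For each $t>-1$, the
fields $e^{(t+1)\Delta}W_i$ are bounded and tend to zero locally uniformly. Hence
$\|U(t)\otimes e^{(t+1)\Delta}W_i\|\to0$. Dominated convergence and Gronwall's lemma in \eqref{lin} then give
$w_i-e^{(t+1)\Delta}W_i\to0$ uniformly, which proves the claim.

In particular $\cM-\cM_0$ is compact. So the spectrum of $\cM$ outside the closed disk of radius $\lambda^{-1}$
consists of isolated eigenvalues of finite multiplicity. Choose $\rho\in\,]\lambda^{-1},1[$ such that the circle of
radius $\rho$ does not meet the spectrum. Let $\cP$ be the spectral projection associated with the exterior of this
circle. It is real and of finite rank, and $\|(\cM|_E)^{-j}\|\lesssim\rho^{-j}$.

For $W\in E$, write $W=\cM^jW_j$ with $W_j\in E$. Then $\|\cM_0^jW_j\|\lesssim(\lambda\rho)^{-j}\|W\|\to0$, so
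$W=\lim_j(\cM^j-\cM_0^j)W_j$ belongs to $C_{0,\sigma}$. Similarly, $\cP=(\cM|_E)^{-j}\cP\cM^j$. For a bounded
weak-$*$ null sequence $(W_i)$, the claim therefore gives
\[
\limsup_i\|\cP W_i\|\lesssim(\lambda\rho)^{-j}\sup_i\|W_i\|\qquad\text{for all }j.
\]
This shows that $\beta(R)\to0$. By the spectral radius formula, \eqref{gap} holds once $(\lambda,Q,\rho)$ is replaced
by a large power.
\end{proof}

\subsection{The evolution over one period}
Let $G$ be an $R$-separated group, with $R\ge1$, and let
\[
\cV=\{x:\ |x|\le|x-\gamma(0)|\ \text{ for all }\gamma\in G\}\supset B_{R/2}.
\]
The images of $\cV$ under $G$ tile $\R^3$. Define $\bU_G(t)=\gamma_*U(t)$ on $\gamma\cV$. The field
$\cT\bU_G(-\lambda^{-2})$ equals $\bU_{G'}(-1)$, where $G'$ is the conjugate of $G$ by $x\mapsto\lambda Qx$. The group
$G'$ is $\lambda R$-separated.

\begin{lem}\label{lemstep}
There are constants $\sigma_*,C>0$ with the following property. Let $v$ be a $G$-equivariant $\eta$-solution on
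$[-1,-\lambda^{-2}]$, and set
\[
W=v(-1)-\bU_G(-1),\qquad W'=\cT v(-\lambda^{-2})-\bU_{G'}(-1).
\]
If $\|W\|\le\sigma\le\sigma_*$ and $\eta+R^{-1}\le\sigma$, then
\[
\max\bigl\{\|W'\|-\|\cM W\|,\ \|\cP W'-\cM\cP W\|\bigr\}\le C\bigl(\sigma^2+\eta+R^{-1}+\sigma\beta(R/2)\bigr).
\]
\end{lem}

\begin{proof}
Write $\bU=\bU_G$. Let $x\in\cV$ and $|x'-x|\le R/4$, and suppose that $x'\in\gamma\cV$ with $\gamma\neq{\rm id}$.
Then $|x'|\ge R/2$ and $|x'-\gamma(0)|\ge|x-\gamma(0)|-R/4\ge R/4$. By \eqref{H}, we conclude that
$|\bU-U|\lesssim R^{-1}$ on $B(x,R/4)$. The kernel $K_t$ and the heat kernel have mass $O(R^{-1})$ outside $B_{R/4}$.
Consequently, for every bounded $h$, we have on $\cV$
\begin{equation}\label{far}
\bigl|e^{(t+1)\Delta}(\bU-U)(-1)\bigr|\lesssim R^{-1},\qquad
|\cB(\bU-U,h)|+|\cB(h,\bU-U)|\lesssim R^{-1}\sup_t\|h(t)\| .
\end{equation}
It follows that $\bU=e^{(t+1)\Delta}\bU(-1)-\cB(\bU,\bU)+O(R^{-1})$ on $\cV$, and hence everywhere by equivariance.
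So $\tilde w=v-\bU$ satisfies
\[
\tilde w=e^{(t+1)\Delta}W-\cB(\bU,\tilde w)-\cB(\tilde w,\bU)-\cB(\tilde w,\tilde w)+O(\eta+R^{-1}).
\]
If $\sigma_*$ is small, Gronwall's lemma and a continuity argument give $\|\tilde w\|\lesssim\sigma$.

Let $h=-\cB(\bU-U,\tilde w)-\cB(\tilde w,\bU-U)$. Then $|h|\lesssim\sigma$ everywhere, and $|h|\lesssim\sigma/R$ on
$\cV$ by \eqref{far}. Since $|U|\lesssim R^{-1}$ outside $\cV$, we get $|U||h|\lesssim\sigma/R$ everywhere. With $w$
given by \eqref{lin}, the difference $d=\tilde w-w-h$ thus satisfies
\[
d=-\cB(U,d)-\cB(d,U)+O(\sigma^2+\eta+R^{-1}),\qquad\text{whence}\qquad\|d\|\lesssim\sigma^2+\eta+R^{-1}.
\]
Therefore $W'-\cM W$ is $O(\sigma^2+\eta+R^{-1})$ on $\lambda Q\cV$, and it is $O(\sigma)$ everywhere. The first
estimate follows because $W'$ is $G'$-equivariant, so that $\|W'\|$ is its supremum over $\lambda Q\cV$. The second
follows from $\lambda Q\cV\supset B_{R/2}$ and the definition of $\beta$.
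\end{proof}

\subsection{Conclusion of the proof}
Fix $\kappa\in\,]0,\frac14]$ with $\kappa\|\cM\|\le\rho/4$, and let $D=\{\xi\in E:\|\xi\|\le\kappa\}$. We choose first
$\sigma>0$ small, and then $\eta_0$ small with respect to $\sigma$.

Smooth compactly supported solenoidal fields are dense in $C_{0,\sigma}$. Indeed, a smooth $v\in C_{0,\sigma}$ is the
curl of $\int_0^1s\,v(sx)\times x\,ds=o(|x|)$, and this potential can be cut off. We approximate $U(-1)$ and a basis of
$E$ in this way. This gives $R_0$ and an affine family of solenoidal fields $U_\xi\in C_c^\infty(B_{R_0})$ with
\[
\|U_\xi-U(-1)-\sigma\xi\|\le\eta_0\qquad\text{for all }\xi\in D.
\]
Finally we choose $R_1\ge2R_0$ large.

Let $v=v_y$ be as in Proposition \ref{propB}. The field $v^n(t)=\cT^nv(\lambda^{-2n}t)$ is an
$\eta_0\lambda^{-n}$-solution. It is equivariant under a $\lambda^nR_1$-separated conjugate $G^n$ of $G$. Put
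\[
W_n=v^n(-1)-\bU_{G^n}(-1),\qquad\sigma_n=\sigma\rho^n,\qquad p_n=\sigma_n^{-1}\cP W_n,\qquad
\epsilon_n=p_{n+1}-Ap_n .
\]
These quantities depend continuously on $y$. On the cell $\cV$ of $G$ we have $|W_0-\sigma\xi|\le2\eta_0$. By
equivariance and the choice of the constants,
\begin{equation}\label{start}
\|W_0\|\le\kappa\sigma+2\eta_0\le\sigma,\qquad
\|p_0-\xi\|\le2\|\cP\|\frac{\eta_0}\sigma+2\beta(R_1/2)\le\frac\kappa8 .
\end{equation}
Since $\lambda\rho>1$, we can arrange that Lemma \ref{lemstep} applies to $v^n$ whenever $\|W_n\|\le\sigma_n$, with an
error at most $\kappa\sigma_{n+1}/8$ for every $n$. If moreover $\|p_n\|\le\kappa$, then \eqref{gap} gives
$\|\cM W_n\|\le\rho\sigma_n/2$. By induction, starting from \eqref{start}, we obtain
\begin{equation}\label{trap}
\max_{j\le n}\|p_j\|\le\kappa\quad\Longrightarrow\quad\|W_{n+1}\|\le\sigma_{n+1}\ \text{ and }\ \|\epsilon_n\|\le\kappa/8 .
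\end{equation}

Let $\nu_n=\min_{j\le n}\chi(2\|p_j\|/\kappa)$, and define
\[
\Phi(y)=\xi(y)-p_0-\sum_{n\ge0}\nu_nA^{-n-1}\epsilon_n .
\]
By \eqref{trap}, $\|\nu_n\epsilon_n\|\le\kappa/8$ for all $y$. Together with \eqref{gap} and \eqref{start}, this shows
that the series converges uniformly and that $\Phi$ is a continuous map from $Y$ into $D$.

Suppose that $\Phi(y)=\xi(y)$ for some $y$. We claim that, for every $n$,
\[
p_n=-\sum_{j\ge n}\nu_jA^{n-j-1}\epsilon_j .
\]
For $n=0$ this is the equation $\Phi(y)=\xi(y)$. If it holds up to the index $n$, then $\|p_j\|\le\kappa/8$ for
$j\le n$. Thus $\nu_n=1$, and $p_{n+1}=Ap_n+\epsilon_n$ has the stated form. This proves the claim.

By \eqref{trap}, we now have $\|W_n\|\le\sigma_n$ for all $n$. Hence
$\lambda^{-n}\|v_y(-\lambda^{-2n})\|\to\|U(-1)\|>0$. This contradicts $v_y\in C([-1,0];L^\infty)$, and completes the
proof of Proposition \ref{propB}.\qed

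\appendix
\section{Proof of Proposition \ref{propC}}\label{secC}

We use two known interior estimates, neither of which involves a bound on the pressure. Let
$Q_\rho=\,]-\rho^2,0[\,\times B_\rho$.
\begin{itemize}
\item If $u$ is a suitable weak solution in $Q_2$ and $\|u\|_{L^3(Q_2)}$ is below an absolute constant, then
$\|u\|_{L^\infty(Q_{1/2})}\lesssim1+\|u\|_{L^\infty_t(L^1(B_2))}$. This is contained in Kwon's $\e$-regularity theorem
\cite{Kw}.
\item If $u$ is a weak solution in $Q_1$, then each spatial derivative of $u$ is bounded in $Q_{1/2}$ in terms of
$\|u\|_{L^\infty(Q_1)}$ and $\|\nabla u\|_{L^2(Q_1)}$. This is Serrin's interior estimate \cite{Se}.
\end{itemize}

By scaling we may assume that $\Lambda=1$. The energy identity gives
$\|u\|_{L^3(]0,T[\times B_1)}\lesssim\e_0^{1/2}$. In the shell $\{\frac14<|x|<1\}$ the datum vanishes. So the extension
of $(u,P)$ by zero to $t<0$ is a suitable weak solution there. If $\e_0$ is small, the two estimates above yield
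\begin{equation}\label{shell}
|u|+|\nabla u|+|\nabla^2u|\lesssim1\qquad\text{on }[0,T]\times\{\tfrac12\le|x|\le\tfrac34\}.
\end{equation}

Let $v=\psi u$, $\omega=\curl u$ and $\tilde v=\curl(-\Delta)^{-1}(\psi\omega)$. Since
$\psi\omega=\curl v-\nabla\psi\times u$, we have
\[
v-\tilde v=\nabla\Delta^{-1}(\nabla\psi\cdot u)+\curl(-\Delta)^{-1}(\nabla\psi\times u).
\]
By \eqref{shell}, this gives $\|v-\tilde v\|\lesssim1$. The vorticity equation shows that
\[
g:=(\p_t-\Delta)(\psi\omega)+\curl\dive(v\otimes v)
\]
is supported in $\{\frac12\le|x|\le\frac34\}$, and \eqref{shell} shows that $|g|\lesssim1$. Applying
$\curl(-\Delta)^{-1}$, we find
\[
(\p_t-\Delta)\tilde v+\PP\dive(v\otimes v)=\curl(-\Delta)^{-1}g=O(1)\quad\text{in }L^\infty .
\]
We write Duhamel's formula for $\tilde v$ between two times $s\le t\le T\le1$, and replace $\tilde v$ by $v$ in the
linear terms. This shows that $v$ is a $C_1$-solution, with an absolute constant $C_1$.\qed

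\end{document}
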